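\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\frob}[1]{\mathrm{Fr}_{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Recognizing Galois representations of K3 surfaces by specialization}
\author{Claude}
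\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Hodge, Tate and Fontaine-Mazur conjectures, Klevdal gave conditions under which a compatible system of $\ell$-adic representations becomes, over a finite extension, the second cohomology of a K3 surface. We give a short proof of his theorem, and show that the surface can be taken to be a smooth quartic. The complex surface is found using only the openness of the period map for quartics. A surface over a number field is then obtained by specializing an algebraic correspondence, so that neither surjectivity of the period map nor a descent theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}
In their work on the section conjecture for moduli spaces, Patrikis, Voloch and Zarhin proved that, under standard motivic conjectures, an absolutely irreducible compatible system with the Hodge-Tate weights of an abelian variety comes from an abelian variety \cite[Thm 3.1]{PVZ}. Klevdal \cite[Thm 1.1]{Klevdal} proved an analogue for K3 surfaces. The purpose of this paper is to give a simpler proof of Klevdal's theorem, which we now state.

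Let $K$ be a number field with absolute Galois group $\Gamma_K$. A family $\{\rho_\ell\}$ of continuous finite dimensional $\QQ_\ell$-representations of $\Gamma_K$, one for every prime $\ell$, is \emph{weakly compatible} if the following hold at all finite places $v$ outside a fixed finite set.
\begin{enumerate}[I.]
\item The representation $\rho_\ell$ is unramified at $v$ whenever $v \nmid \ell$.
\item For these $\ell$, the geometric Frobenius elements $\rho_\ell(\frob{v})$ have a common characteristic polynomial, and its coefficients are rational.
\end{enumerate}
Let $\Lambda = U^{\oplus 3} \oplus E_8(-1)^{\oplus 2}$, and let $e,f$ be isotropic vectors with $(e,f)=1$ spanning the first hyperbolic plane $U$. We write $\GO$ for the group of orthogonal similitudes.

\begin{thm}\label{main}
Assume the Hodge, Tate and Fontaine-Mazur conjectures. Suppose that $\{\rho_\ell \colon \Gamma_K \to \GO(\Lambda \otimes \QQ_\ell)\}$ is weakly compatible, that every $\rho_\ell$ is semisimple, and that
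\begin{enumerate}
\item for some integer $d>0$ and almost all $\ell$, the twist $\rho_\ell(1)$ fixes $e+df$;
\item some $\rho_{\ell_0}$ is de Rham at every place above $\ell_0$;
\item some $\rho_{\ell_1}$ has endomorphism algebra $\QQ_{\ell_1} \oplus \QQ_{\ell_1}$;
\item some $\rho_{\ell_2}$ is de Rham at some place above $\ell_2$, and its Hodge-Tate weights there are $0,1,2$ with multiplicities $1,20,1$.
\end{enumerate}
Then there are a finite extension $L/K$ and a K3 surface $X$ over $L$ with
\[ \rho_\ell|_{\Gamma_L} \cong H^2(X_{\ol{L}}, \QQ_\ell) \quad \text{for every } \ell. \]
One can take $X$ to be a smooth quartic in $\PP^3_L$.
\end{thm}

The last sentence is an addition to the statement in \cite{Klevdal}. There the target of $\rho_\ell$ is written $\mathrm{O}(\Lambda\otimes\QQ_\ell)$; in view of (1), the pairing has to be read as taking values in $\QQ_\ell(-2)$, as the cup product does. Writing $\GO$ includes this case. As in \cite{Klevdal}, the conclusion is an isomorphism of Galois representations.

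Like the earlier proofs, ours follows the plan of \cite{PVZ}: pass from the representations to a motive, from its Hodge structure to a complex variety, and from there back to a number field. Each of these steps becomes lighter.

The main saving is in the last step. Klevdal proves that his complex K3 surface has a model over $\ol{\QQ}$. For this he shows that its isogeny class is countable, by means of Huybrechts' factorization of isogenies into twisted derived equivalences and a count of twisted Fourier-Mukai partners, and he proves a descent criterion for varieties with countably many conjugates. But the theorem asks only for \emph{some} surface over a number field. We spread out the complex surface together with the correspondence given by the Hodge conjecture, and take any closed fiber (lemma \ref{specialize}).

In the middle step only the rational Hodge structure matters, so we may rescale its quadratic form and move its period by rational isometries. Rescaling replaces the analysis of the motivic pairing, its Hasse invariants and its possible signatures by the four squares theorem (lemma \ref{embed}). Moving the period replaces surjectivity of the period map by the fact that the periods of quartics fill some open set (lemma \ref{quartic}). Finally, in the first step we obtain a motive with rational coefficients by specializing an idempotent, without motivic Galois groups or obstruction classes (lemma \ref{multiple}).

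No result of \cite{Klevdal}, \cite{PVZ} or \cite{Baldi} is used in the proof, but several of their ideas are. The use of Frobenius traces to pass between primes, and of the Brauer group of $\QQ$ to obtain rational coefficients, comes from \cite{PVZ}. Applying a local-global principle to the given $\ell$-adic forms is Klevdal's idea. Starting from a polarization and embedding it in $\Lambda \otimes \QQ$ follows Baldi \cite{Baldi}. Maps of Hodge structures that rescale the form are studied by Varesco \cite{Varesco} under the name Hodge similarities. Quaternionic similitudes, real approximation in orthogonal groups and specialization of cycles are classical tools.

\subsection{Questions}\label{questions}
Klevdal asks in \cite[\S 1.1]{Klevdal} about higher Picard rank. Baldi \cite[Thm 1.3]{Baldi} treats the ranks $3 \leq r \leq 19$, where no hypothesis on quadratic forms is needed. He too uses surjectivity of the period map and a descent theorem, which he deduces from a count of K3 surfaces with given transcendental lattice and a criterion of Gonz\'alez-Diez. Our proof uses (1) and (3) only to obtain the case $r=1$ of the following condition, in which $1 \leq r \leq 20$ is fixed:
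\begin{equation}\label{star}
\rho_\ell(1) = \QQ_\ell^{\oplus r} \oplus V_\ell \ \text{ with $V_\ell$ absolutely irreducible, for every $\ell$.} \tag{$*$}
\end{equation}
So theorem \ref{main} also holds with \eqref{star} in place of (1) and (3). This includes $r=2$, which neither paper covers. Both authors ask whether one can take $L=K$. Our argument does not decide this, and it gives no bound on $[L:K]$.

\subsection{Terminology}
We fix an embedding $\ol{K} \subset \CC$. The Hodge-Tate weight of $\QQ_\ell(-1)$ is $1$, and all Hodge structures are rational. It is convenient to work in weight zero: a Hodge structure $T$ is of \emph{K3 type} if $T_\CC = T^{1,-1} \oplus T^{0,0} \oplus T^{-1,1}$ and $\dim T^{1,-1} = 1$. We choose the sign of a polarization of such a $T$ so that $(x,\ol{x})$ is positive definite on $T^{1,-1}$ and negative definite on $T^{0,0}$. Its signature is then $(2, \dim T - 2)$.

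\section{Quadratic forms and lattices}
\subsection{Notation}
Quadratic spaces are non degenerate, over a field $F$ of characteristic zero. A \emph{similitude} with multiplier $c \in F^\times$ is a linear map $\varphi$ between quadratic spaces with $(\varphi x, \varphi y) = c(x,y)$. It is injective, but we do not require it to be surjective.

We use three classical theorems, for which see \cite[\S 42, \S 43, 66:3]{OMeara}. An isometry between non degenerate subspaces of a quadratic space extends to the whole space (Witt). Orthogonal groups are generated by reflections (Cartan-Dieudonn\'e). One quadratic space over $\QQ$ embeds isometrically in another if it does so over $\RR$ and over every $\QQ_\ell$ (Hasse-Minkowski).

\subsection{Similitudes into the K3 lattice}
The lattice $\Lambda$ has signature $(3,19)$. The usual coordinates exhibit $E_8$ as a lattice in $\QQ^8$ with the form $\sum x_i^2$, so
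\[ \Lambda_\QQ \cong U_\QQ^{\oplus 3} \oplus \langle -1 \rangle^{\oplus 16}. \]

\begin{lem}\label{embed}
Let $T$ be a quadratic space over $\QQ$ of signature $(2,n)$, $n \leq 19$, admitting a similitude $T_{\QQ_\ell} \to \Lambda_{\QQ_\ell}$ for every $\ell$. Let $\eta \in \Lambda$ satisfy $(\eta,\eta)>0$. Then there is a similitude $T \to \eta^\perp \subset \Lambda_\QQ$ with positive multiplier.
\end{lem}
\begin{proof}
If $c \in F^\times$ is a sum of four squares, then $\GO(\Lambda_F)$ has an element with multiplier $c$. Indeed, use $e \mapsto ce$, $f \mapsto f$ on each copy of $U$, and multiplication by a quaternion of norm $c$ on each of the four copies of $\langle -1 \rangle^{\oplus 4}$. By Lagrange's theorem this applies to every positive $c \in \QQ$. It also applies to every $c \in \QQ_\ell^\times$, since each square class of $\QQ_\ell^\times$ contains a positive integer.

We can therefore correct the given similitudes to isometric embeddings $T_{\QQ_\ell} \to \Lambda_{\QQ_\ell}$. The signatures allow an isometric embedding over $\RR$, so by Hasse-Minkowski we may assume $T \subset \Lambda_\QQ$. Its orthogonal complement has signature $(1,19-n)$, and so contains a vector $x$ with $(x,x)>0$. Apply an element of $\GO(\Lambda_\QQ)$ with multiplier $(\eta,\eta)/(x,x)$ and then, by Witt's theorem, an isometry taking the image of $x$ to $\eta$. The composite takes $T$ into $\eta^\perp$.
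\end{proof}

\section{K3 surfaces}
Fix a smooth complex quartic surface $X_0$. It is a K3 surface, so we may identify $H^2(X_0,\ZZ)$ with $\Lambda$ \cite[Ch.\ 1]{Huybrechts}. Let $\eta$ be the hyperplane class, let $P = \eta^\perp \subset \Lambda_\QQ$, and put
\[ D = \{ [x] \in \PP(P_\CC) : (x,x) = 0, \ (x,\ol{x}) > 0 \}. \]
Let $B$ be a small ball about the equation of $X_0$ in the space of quartic forms. For $b \in B$, parallel transport identifies $H^2(X_b,\ZZ)$ with $\Lambda$, and the period map $B \to D$ sends $b$ to $H^{2,0}(X_b)$.

All we need to know is that \emph{the image of $B$ contains a non empty open subset of $D$}. This is part of Griffiths' description of the cohomology of a hypersurface \cite[Vol.\ II, Ch.\ 6]{Voisin}. If $J$ is the Jacobian ring of $X_0$, then $H^{2,0} \cong J_0 = \CC$ and $H^{1,1}_{\mathrm{prim}} \cong J_4$. The differential of the period map at $X_0$ is, up to a nonzero scalar, the projection from quartic forms onto $J_4 = \Hom(J_0,J_4)$, and so is surjective.

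\begin{lem}\label{quartic}
Let $T$ be a polarized Hodge structure of K3 type and of dimension $22-r$, $r \geq 1$, admitting a similitude $T_{\QQ_\ell} \to \Lambda_{\QQ_\ell}$ for every $\ell$. Then there is a smooth complex quartic $X$ such that $H^2(X,\QQ)(1) \cong \QQ^{\oplus r} \oplus T$ as Hodge structures.
\end{lem}
\begin{proof}
Lemma \ref{embed} gives a similitude $\varphi \colon T \to P$ with positive multiplier, so the line $\varphi(T^{1,-1})$ is a point of $D$. The points of $D$ are the lines $[a+ib]$ with $a,b \in P_\RR$ orthonormal, so $\mathrm{O}(P_\RR)$ acts transitively on $D$ by Witt's theorem. The rational group $\mathrm{O}(P)$ is dense in $\mathrm{O}(P_\RR)$: write an element as a product of reflections, and approximate the vectors defining them by rational vectors. Hence every $\mathrm{O}(P)$-orbit in $D$ is dense, and meets the image of $B$.

After composing $\varphi$ with an element of $\mathrm{O}(P)$, we thus have $\varphi(T^{1,-1}) = H^{2,0}(X)$ for some $X = X_b$. By conjugation $\varphi(T^{-1,1}) = H^{0,2}(X)$. Both $\varphi(T^{0,0})$ and the orthogonal complement of $\varphi(T)$ in $\Lambda_\QQ$ are orthogonal to these two lines, so both lie in $H^{1,1}(X)$. The decomposition $\Lambda_\QQ = \varphi(T)^\perp \oplus \varphi(T)$ is the one required.
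\end{proof}

\section{Motivic setup}
A \emph{motive} is a pure motive with rational coefficients, for homological equivalence \cite[Ch.\ 4]{Andre}. Thus a motive $M$ over $K$ is cut out of some $h(Y)(j)$, with $Y$ smooth and projective over $K$, by an idempotent algebraic correspondence. Motives admit finite direct sums and images of idempotents, and $\mathbf{1}$ denotes the motive of a point. The Betti realization $H_B(M) \subset H^*(Y(\CC),\QQ)(j)$ is a direct sum of pure Hodge structures, one for each cohomological degree. The group $\Gamma_K$ acts on $H_\ell(M) = H_B(M) \otimes \QQ_\ell$, preserving degrees.

The following facts are unconditional.
\begin{enumerate}[(A)]
\item For all $v$ outside a finite set depending on $M$, there is a $\QQ$-linear map $\tau_v \colon \End(M) \to \QQ$ with $\tau_v(a) = \tr(a \circ \frob{v} \mid H_\ell(M))$ for all $\ell$ prime to $v$. This is \cite[Thm 2]{KM}, applied to the reductions of the correspondences modulo $v$.
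\item At any place above $\ell$, the multiplicity of $k$ as a Hodge-Tate weight of $H_\ell(M)$ is the dimension of the $k$th graded piece of the Hodge filtration on $H_B(M)_\CC$. By the comparison theorems \cite{Faltings}, both equal $\dim_K \mathrm{gr}^k H_{dR}(M)$.
\item The Hodge structure $H^{2j}(Y(\CC),\QQ)(j)$ has a polarization that is $\Gamma_K$-invariant over every $\QQ_\ell$. One takes the Hodge-Riemann form of an ample class defined over $K$, with the usual signs on the Lefschetz decomposition \cite[Vol.\ I, Ch.\ 6]{Voisin}. It is invariant because it is built from that class, cup products and the trace map.
\end{enumerate}

From now on we assume the three conjectures, which we use in the same forms as \cite{PVZ, Klevdal}.
\begin{itemize}
\item \emph{Hodge.} Every morphism between the Hodge structures of two motives over $\CC$ comes from a morphism of motives.
\item \emph{Tate.} For motives over any number field $K$ and for every $\ell$,
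\[ \Hom(M,N) \otimes \QQ_\ell = \Hom_{\Gamma_K}(H_\ell(M), H_\ell(N)). \]
By a theorem of Moonen \cite[Thm 1]{Moonen}, every $H_\ell(M)$ is then semisimple.
\item \emph{Fontaine-Mazur} \cite{FM}. An irreducible $\QQ_\ell$-representation of $\Gamma_K$ that is unramified almost everywhere and de Rham above $\ell$ is a subquotient of some $H^i(Y_{\ol{K}},\QQ_\ell)(j)$, with $Y$ smooth and projective over $K$.
\end{itemize}

\begin{lem}\label{multiple}
Let $\{W_\ell\}$ be a weakly compatible family of semisimple representations of $\Gamma_K$, with some $W_{\ell_0}$ de Rham at all places above $\ell_0$. Then there are an integer $m \geq 1$ and a motive $N$ over $K$ such that $H_\ell(N) \cong W_\ell^{\oplus m}$ for every $\ell$.
\end{lem}
\begin{proof}
Let $t_v \in \QQ$ be the common trace of $\frob{v}$ on the $W_\ell$. By the Fontaine-Mazur conjecture and semisimplicity, $W_{\ell_0}$ is a direct summand of $H_{\ell_0}(M)$ for some motive $M$. Put $A = \End(M)$. By the Tate conjecture this summand is the image of an idempotent $p \in A \otimes \QQ_{\ell_0}$. Extending the maps $\tau_v$ of (A) linearly, we have
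\begin{equation}\label{idem}
p^2 = p, \qquad \tau_v(p) = t_v \quad \text{for almost all } v.
\end{equation}
These are polynomial equations with rational coefficients in the finitely many coordinates of $p$. As they have a solution over $\QQ_{\ell_0}$, the Nullstellensatz gives a solution $p' \in A \otimes E$ over a number field $E$.

Let $m = [E:\QQ]$. The regular representation of $E$ embeds $A \otimes E$ in $A \otimes \Mat_m(\QQ) = \End(M^{\oplus m})$. Let $N$ be the image of $p'$ on $M^{\oplus m}$. For each $\ell$ and almost all $v$,
\[ \tr(\frob{v} \mid H_\ell(N)) = \mathrm{Tr}_{E/\QQ}(\tau_v(p')) = m t_v. \]
By Chebotarev's theorem the semisimple representations $H_\ell(N)$ and $W_\ell^{\oplus m}$ have the same character, so they are isomorphic.
\end{proof}

\begin{cor}\label{motive}
Let $\{W_\ell\}$ be as in lemma \ref{multiple}.
\begin{enumerate}[(a)]
\item The dimensions of $W_\ell^{\Gamma_K}$ and $\End_{\Gamma_K}(W_\ell)$ do not depend on $\ell$.
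\item If every $W_\ell$ is absolutely irreducible, there is a motive $M$ over $K$ with $H_\ell(M) \cong W_\ell$ for every $\ell$.
\end{enumerate}
\end{cor}
\begin{proof}
By the Tate conjecture the dimensions in (a) are $\frac{1}{m}\dim \Hom(\mathbf{1},N)$ and $\frac{1}{m^2}\dim \End(N)$. In (b) it gives $\End(N) \otimes \QQ_\ell \cong \Mat_m(\QQ_\ell)$ for every $\ell$, so $\End(N)$ is a central simple $\QQ$-algebra split at all finite places. A class in $\mathrm{Br}(\QQ)$ is determined by its local invariants, and these sum to zero \cite[Thm 8.1.17]{NSW}. As $\QQ$ has only one infinite place, $\End(N) \cong \Mat_m(\QQ)$. The matrix units give $N \cong M^{\oplus m}$ for a motive $M$, and then $H_\ell(M) \cong W_\ell$ by semisimplicity.
\end{proof}

\section{Proof of main theorem}
\begin{proof}[Proof of theorem \ref{main}]
Put $W_\ell = \rho_\ell(1)$, which we regard as $\Lambda_{\QQ_\ell}$ with $\Gamma_K$ acting by similitudes. By (2), corollary \ref{motive}(a) applies. So $W_\ell = \QQ_\ell^{\oplus r} \oplus V_\ell$ with $V_\ell^{\Gamma_K} = 0$ and $r$ independent of $\ell$, and by (3)
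\[ r^2 + \dim \End_{\Gamma_K}(V_\ell) = 2 \quad \text{for every } \ell. \]
By (1) we have $r \geq 1$. Hence $r=1$ and every $V_\ell$ is absolutely irreducible. This is condition \eqref{star} of section \ref{questions}; we keep the letter $r$, since the rest of the proof is the same for all $1 \leq r \leq 20$.

Let $\mu$ be the multiplier character of $W_\ell$. Pairing with $\QQ_\ell^{\oplus r}$ gives an equivariant map $V_\ell \to \mu^{\oplus r}$, which is zero because $V_\ell$ is irreducible of dimension at least $2$. The two summands of $W_\ell$ are therefore orthogonal, and hence non degenerate. Since $\Gamma_K$ acts trivially on the first, $\mu = 1$. Thus the form of $\Lambda_{\QQ_\ell}$ restricts to a non degenerate invariant form on $V_\ell$.

The family $\{V_\ell\}$ is again weakly compatible, and $V_{\ell_0}$ is de Rham above $\ell_0$. Corollary \ref{motive}(b) gives a motive $M$ over $K$ with $H_\ell(M) \cong V_\ell$ for every $\ell$. Put $T = H_B(M)$. As $V_\ell$ is irreducible, $T$ lies in a single degree, say $T \subset H^i(Y(\CC),\QQ)(j)$, and it is pure of weight $w = i-2j$. By (4) and (B), its Hodge numbers $h^{k,w-k}$ are $1, 20-r, 1$ for $k = -1,0,1$, and zero otherwise. Hodge symmetry forces $w=0$, so $T$ is of K3 type.

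Give $T$ the restriction of the polarization in (C), with our choice of sign. Now $T_{\QQ_\ell} \cong V_\ell$ carries two non degenerate invariant forms, one from $T$ and one from $\Lambda$. By Schur's lemma they are proportional. In other words,
\[ T_{\QQ_\ell} \cong V_\ell \subset \Lambda_{\QQ_\ell} \]
is a similitude, for every $\ell$. Lemma \ref{quartic} provides a smooth complex quartic $X'$ and an isomorphism of Hodge structures $H_B(\mathbf{1}^{\oplus r} \oplus M) \cong H^2(X',\QQ)(1)$. By lemma \ref{specialize} below, there is a smooth quartic $X$ over a finite extension $L$ of $K$ such that
\[ H^2(X_{\ol{L}},\QQ_\ell)(1) \cong H_\ell(\mathbf{1}^{\oplus r} \oplus M)|_{\Gamma_L} \cong \rho_\ell(1)|_{\Gamma_L} \]
for every $\ell$. Twisting by $\QQ_\ell(-1)$ finishes the proof.
\end{proof}

\section{Specialization}
It remains to pass from $\CC$ to a number field.

\begin{lem}\label{specialize}
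Let $N$ be a motive over $K$ and $X'$ a smooth complex quartic surface with $H_B(N) \cong H^2(X',\QQ)(1)$ as Hodge structures. Then there is a smooth quartic surface $X$ over a finite extension $L$ of $K$ with $H_\ell(N)|_{\Gamma_L} \cong H^2(X_{\ol{L}},\QQ_\ell)(1)$ for every $\ell$.
\end{lem}
\begin{proof}
Write $N$ as a summand of $h(Y)(j)$. By the Hodge conjecture the given isomorphism is induced by an algebraic cycle $Z$ on $Y_\CC \times X'$ with rational coefficients. The equation of $X'$ and the components of $Z$ are defined over a finitely generated $K$-algebra $R \subset \CC$. This gives a family of quartics $\pi \colon \mc{X} \to S = \Spec R$ and a cycle $\mc{Z}$ on $Y \times_K \mc{X}$. After inverting a nonzero element of $R$, we may assume that $S$ is smooth over $K$, that $\pi$ is smooth, and that the components of $\mc{Z}$ are flat over $S$.

View $H_\ell(N)$ as a lisse sheaf on $\Spec K$, and let $H_\ell(N)_S$ be its pullback to $S$. The class of $\mc{Z}$, acting as a correspondence, defines a morphism of lisse sheaves
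\[ u_\ell \colon H_\ell(N)_S \longrightarrow R^2\pi_*\QQ_\ell(1). \]
Its stalk at a geometric point is the map induced by the fiber of $\mc{Z}$, by base change for cohomology and for classes of flat cycles \cite[Arcata, Cycle]{SGA}. In particular $u_\ell$ is bijective at the point $\Spec \CC \to S$ given by $R \subset \CC$. Since $S$ is connected, $u_\ell$ is an isomorphism.

Choose any closed point $s \in S$. Its residue field $L$ is finite over $K$, the fiber $X = \mc{X}_s$ is a smooth quartic over $L$, and the restrictions of the $u_\ell$ to $s$ are the required isomorphisms of $\Gamma_L$-representations.
\end{proof}

\end{document}
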